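\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\co}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The expansion threshold]{The expansion threshold for dominated sets
attracting positive volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alves and Pinheiro showed that an invariant set with a dominated splitting for a
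$C^{1+\alpha}$ diffeomorphism contains an unstable disk if it attracts a positive
volume of points with exponential centre-unstable expansion. We determine how
much expansion is needed to rule out a totally disconnected set. Growth
$\exp(cn\log\log n/\log n)$ along a subsequence forces an unstable continuum, and
no smaller order of the exponent does. If the centre-unstable bundle is
one-dimensional, this growth forces an unstable disk. If it is two-dimensional,
no subexponential growth forces a disk of that dimension. For exponential
growth, we replace positive volume by full Hausdorff dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether a horseshoe can attract a set of positive volume depends on the
smoothness of the dynamics. Bowen found that this happens for some $C^1$
diffeomorphisms \cite{Bo2} and never for $C^2$ ones \cite{Bo1}. The obstruction
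is that expansion with bounded distortion carries a small neighbourhood of a
density point to a definite size.

Alves and Pinheiro \cite[Theorem A]{AP} took this mechanism well beyond uniform
hyperbolicity. They assume a H\"older derivative, a dominated splitting, and
exponential centre-unstable expansion along a subsequence of times, on a set of
positive volume. They conclude that the invariant set contains a local unstable
disk, and so cannot be a Cantor set.

Later work added to the conclusion or changed the setting. Zhang \cite{Z} found
whole strong leaves in partially hyperbolic sets of positive volume. Alves, Dias,
Luzzatto and Pinheiro \cite{ADLP} constructed SRB measures when the centre-stable
bundle is uniformly contracted; see \cite{CM} for recent progress on basins.
There are related results without domination \cite{CDP,BB} and for Dini
continuous derivatives \cite{DGT}. In all of these the expansion is exponential.
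The zooming times of \cite{Pi} permit slower rates, but growth to a definite size
is then part of the hypothesis. The arguments of Ma\~n\'e \cite{Ma} and
Pujals--Sambarino \cite{PS} need no rate, but they use $C^2$ regularity and
one-dimensional bundles.

Here we keep the setting of \cite{AP} and allow zero Lyapunov exponents. Bounded
distortion is then available only at scales that tend to zero. We show that
Cantor sets are nevertheless excluded as soon as the logarithm of the expansion
reaches the order $n\log\log n/\log n$, and that this order is optimal. We also
study when the conclusion of \cite{AP} survives unchanged. It does at this rate
if the centre-unstable bundle is one-dimensional, and it can fail at every
sublinear rate if the bundle is two-dimensional. In all dimensions it survives if
we keep the exponential rate and ask only for full Hausdorff dimension. For
hyperbolic basic sets, this last fact is due to Shafikov and Wolf \cite{SW}.

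\section{Statement of results}

Throughout, $f$ is a $C^{1+\alpha}$ diffeomorphism of a closed Riemannian
manifold $M$, with $0<\alpha\le1$. We write $\leb$ for Riemannian volume, on $M$
or on a submanifold, and $\co(T)=\|T^{-1}\|^{-1}$ for the conorm of a linear
isomorphism. Let $\Lambda$ be a compact invariant set with a \emph{dominated
splitting}: a continuous invariant splitting $T_\Lambda M=E^{cs}\oplus E^{cu}$
such that, for some $\lambda<1$,
\[
\|Df|E^{cs}_x\|\le\lambda\,\co(Df|E^{cu}_x)\quad\text{for all }x\in\Lambda .
\]
Put $k=\dim E^{cu}\ge1$ and $W^s(\Lambda)=\{x:\dist(f^nx,\Lambda)\to0\}$. For
$x\in\Lambda$ let
\[
S_n(x)=\sum_{j=0}^{n-1}\log\co(Df|E^{cu}_{f^jx}).
\]
For $x\in W^s(\Lambda)$ we replace $E^{cu}_{f^jx}$ by $Df^j(P)$, where
$P\subset T_xM$ is a $k$-plane whose iterates approach $E^{cu}$. Such planes
exist by domination. By Lemma~\ref{l.dist}, the choice affects $S_n(x)$ only by a
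bounded amount.

A \emph{local unstable disk} in $\Lambda$ is a $k$-dimensional $C^1$ disk tangent
to $E^{cu}$ whose backward iterates shrink exponentially. It is proved in
\cite{AP} that one exists if, for some $c>0$,
\begin{equation}\label{NUE}\tag{NUE}
\limsup_{n\to\infty}\frac1nS_n(x)>c
\end{equation}
on a positive volume subset of a compact set $K\supset f(K)$ with
$\bigcap_nf^n(K)=\Lambda$. Every such $K$ lies in $W^s(\Lambda)$. Conversely, by
Egorov's theorem, a positive volume subset of $W^s(\Lambda)$ meets some such $K$
in positive volume.

\subsection{Unstable continua and disks}
Our weak expansion condition is
\begin{equation}\label{WE}\tag{WE}
\limsup_{n\to\infty}\frac{S_n(x)}{\omega(n)}>0,\qquad\text{where }\
\omega(n)=\frac{n\log\log n}{\log n}.
\end{equation}
A compact set $\Gamma\subset\Lambda$ is \emph{tangent to $E^{cu}$} if, whenever
two distinct points of $\Gamma$ tend to a point $y$, the direction between them
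accumulates only in $E^{cu}_y$. It is a \emph{$\delta$-unstable continuum} if,
in addition, it is connected, is not a point, and satisfies
$\diam f^{-n}(\Gamma)\le\delta$ for all $n\ge0$.

\begin{maintheorem}\label{t.main}
If \eqref{WE} holds on a positive volume subset of $W^s(\Lambda)$, then $\Lambda$
contains a $\delta$-unstable continuum for every $\delta>0$.
\end{maintheorem}

\begin{maincorollary}\label{c.cantor}
If $\Lambda$ is totally disconnected, then for almost every $x\in W^s(\Lambda)$
\[
\max\{S_n(x),0\}=o\Big(\frac{n\log\log n}{\log n}\Big).
\]
\end{maincorollary}

The next two results obtain the full conclusion of \cite{AP} from weaker
hypotheses. Like Theorem~\ref{t.main}, they ask for no contraction along
$E^{cs}$.

\begin{maintheorem}\label{t.one}
If $k=1$ and \eqref{WE} holds on a positive volume subset of $W^s(\Lambda)$, then
$\Lambda$ contains a local unstable disk.
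\end{maintheorem}

\begin{maintheorem}\label{t.dim}
Let $k$ be arbitrary. If, for some $c>0$, the points of $W^s(\Lambda)$ satisfying
\eqref{NUE} form a set of Hausdorff dimension $\dim M$, then $\Lambda$ contains a
local unstable disk.
\end{maintheorem}

\subsection{Optimality}
The rate in Theorem~\ref{t.main} and Corollary~\ref{c.cantor} cannot be lowered
by any factor tending to zero.

\begin{maintheorem}\label{t.sharp}
Let $0<\alpha<1$ and $1\le A_n=o(\omega(n))$. There is a $C^{1+\alpha}$
diffeomorphism of $S^4$ with a set $\Lambda$ as above such that:
\begin{enumerate}
\item $k=3$ and $E^{cs}$ is uniformly contracted;
\item $\Lambda$ consists of a fixed point and one homoclinic orbit;
\item $\limsup S_n/A_n=\infty$ on a positive volume subset of $W^s(\Lambda)$.
\end{enumerate}
\end{maintheorem}

Nor does Theorem~\ref{t.one} extend to $k=2$, whatever sublinear rate is assumed.

\begin{maintheorem}\label{t.nodisk}
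Let $1\le A_n=o(n)$. There is a $C^\infty$ diffeomorphism of $S^3\times S^1$ with
a set $\Lambda$ as above such that:
\begin{enumerate}
\item $k=2$ and $E^{cs}$ is uniformly contracted;
\item $\Lambda$ is a one-dimensional solenoid, so it contains no $2$-disk;
\item $\limsup S_n/A_n=\infty$ on a positive volume subset of $W^s(\Lambda)$.
\end{enumerate}
\end{maintheorem}

We do not claim that $\omega$ remains optimal if one restricts to $k\le2$ or to
$C^2$ maps. We also leave open whether \eqref{WE} yields a smooth unstable curve
when $k\ge2$.

\subsection{Overview}
Sections~\ref{s.cones} and~\ref{s.times} adapt the hyperbolic times of
\cite{ABV,AP} to a rate $\eps$ tending to zero. Theorem~\ref{t.main} is proved in
Section~\ref{s.main}. There we follow a ball of radius about $\eps^{1/\alpha}$
for $L\asymp\eps^{-1}|\log\eps|$ iterates. Either it stays small, and then it
expands too little, or a proportion $e^{-o(L)}$ of it escapes. Such losses cannot
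be sustained for $n$ iterates if $L\asymp\log n$, which corresponds to
$\eps n\asymp\omega(n)$. Section~\ref{s.disks} contains the proofs of
Theorems~\ref{t.one} and~\ref{t.dim}. The two examples are built in
Sections~\ref{s.sharp} and~\ref{s.nodisk}.

\section{Control of tangent and secant directions}\label{s.cones}

Extend both bundles continuously to a neighbourhood of $\Lambda$, and consider
the cones $\mathcal C_a=\{v^{cs}+v^{cu}:\|v^{cs}\|\le a\|v^{cu}\|\}$. View the
$k$-planes in $\mathcal C_{1/5}$ as graphs of linear maps $E^{cu}\to E^{cs}$.
Over $\Lambda$, the derivative acts on these maps linearly, with norm at most
$\lambda$. After increasing $\lambda<1$ slightly, we may therefore fix an open
set $U\supset\Lambda$ on which this action is a $\lambda$-contraction and
$Df(\mathcal C_a)\subset\mathcal C_{\lambda a}$ for $a=1/10$ and $a=1/5$.

A \emph{$cu$-manifold} is a $k$-dimensional $C^1$ submanifold $D\subset U$,
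without boundary, tangent to $\mathcal C_{1/10}$. Then
$D_n=f^n(D\cap f^{-1}U\cap\dots\cap f^{-n}U)$ is also a $cu$-manifold. On $D$ we
compute $S_n$ with $P=T_xD$, and we set $J_n(x)=\log|\det Df^n|T_xD|$. Thus
$J_n\ge kS_n$, and $|S_{n+1}-S_n|\le C_0$ for a constant $C_0\ge1$. Let
$B_D(x,\rho)$ be the closed ball for the intrinsic distance $\dist_D$. We say
that $D$ has \emph{depth} $\rho$ at $x$ if this ball is compact.

Fix a small $\delta_0>0$ such that $U$ contains the closed
$2\delta_0$-neighbourhood of $\Lambda$. Cover the closed $\delta_0$-neighbourhood
by finitely many boxes, each smoothly foliated by $cu$-manifolds of bounded
volume that extend slightly beyond the box. Call $W\subset U$ \emph{flat} if
$\diam W\le\delta_0$ and $\exp_y^{-1}z\in\mathcal C_{1/5}$ for all $y,z\in W$.
If $\delta_0$ is small enough, the following hold, with $C$ denoting various
constants.

\begin{itemize}
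\item[(F1)] \emph{If $W$ is flat, $f(W)\subset U$ and $\diam f(W)\le\delta_0$,
then $f(W)$ is flat.} Indeed,
$\exp_{fy}^{-1}fz=Df\exp_y^{-1}z+o(\dist(y,z))$, and the cone is strictly
invariant.
\item[(F2)] \emph{A flat subset of a $cu$-manifold has volume at most $C$.} In an
exponential chart it projects injectively to $E^{cu}$, and its slope is bounded.
\item[(F3)] \emph{If $D$ has depth $2\rho\le\delta_0$ at $x$, then $B_D(x,\rho)$
is flat and has volume between $C^{-1}\rho^k$ and $C\rho^k$.} The same projection
changes lengths in $D$ by a factor in $[0.85,1.15]$. Lifting rays, we find in $D$
a graph over the ball of radius $1.2\rho$, and this graph contains $B_D(x,\rho)$.
Its secants are averages of tangent vectors with a common $E^{cu}$ component.
\item[(F4)] \emph{A compact subset of $\Lambda$ whose backward iterates are all
flat is tangent to $E^{cu}$.} A limit of its secant directions stays in
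$\mathcal C_{1/5}$ under every $Df^{-n}$.
\end{itemize}

\begin{lemma}\label{l.dist}
There is $C_1\ge1$ with the following property. Let $x$ and $y$ lie in two
$cu$-manifolds. Suppose that $f^jx,f^jy\in U$ and
$d_j=\dist(f^jx,f^jy)\le\delta_0$ for $0\le j\le n$. Then, for all $i\le n$,
\[
|S_i(x)-S_i(y)|+|J_i(x)-J_i(y)|\le C_1\Big(1+\sum_{j=0}^nd_j^\alpha\Big).
\]
\end{lemma}

\begin{proof}
Let $\vartheta_j$ be the distance between the tangent plane at $f^jx$ and the
parallel transport to $f^jx$ of the one at $f^jy$. Both lie in
$\mathcal C_{1/5}$, so $\vartheta_0\le C$ and
$\vartheta_{j+1}\le\lambda\vartheta_j+Cd_j^\alpha$. Hence
$\sum\vartheta_j\le C(1+\sum d_j^\alpha)$. The $j$th terms of the sums being
compared differ by at most $C(\vartheta_j+d_j^\alpha)$.
\end{proof}

\section{Hyperbolic times with small rate}\label{s.times}

\begin{definition}
Let $0<\eps\le1$ and $\beta\ge0$, and let $x$ lie in a $cu$-manifold. We call $n$
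an \emph{$(\eps,\beta)$-hyperbolic time} for $x$ if, for all $0\le j\le n$,
\[
\dist(f^jx,\Lambda)\le\delta_0\quad\text{and}\quad
S_n(x)-S_j(x)\ge\eps(n-j)-\beta .
\]
When $\beta=0$ we speak of an \emph{$\eps$-hyperbolic time}.
\end{definition}

Write $X_n=S_n-\eps n$. While the orbit stays within $\delta_0$ of $\Lambda$, the
$\eps$-hyperbolic times are those with $X_n=\max_{j\le n}X_j$. So, as in Pliss'
lemma, at least $b/C_0$ of them have occurred by the time $X$ reaches the level
$b$.

\begin{lemma}\label{l.ball}
There are $C_2\ge1$ and $c_0>0$ with the following property. Let $n$ be an
$(\eps,\beta)$-hyperbolic time for $x\in D$, let $\rho\le c_0\eps^{1/\alpha}$,
and let $D$ have depth $2C_2\rho e^{-\eps n}$ at $x$. Put $s=\rho e^{-\beta}$.
Then $D_n$ has depth $s$ at $f^nx$. Moreover, for $0\le j\le n$ and $y$ in the
\emph{pre-ball} $V_n(x,s)=f^{-n}B_{D_n}(f^nx,s)$:
\begin{enumerate}
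\item $\dist_{D_j}(f^jx,f^jy)\le C_2\rho e^{-\eps(n-j)}$ and
$\|Df^{j-n}|T_{f^ny}D_n\|\le C_2e^{\beta-\eps(n-j)}$;
\item $|S_j(x)-S_j(y)|+|J_j(x)-J_j(y)|\le2C_1$;
\item $f^j(V_n(x,s))$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_2=2e^{4C_1}$. Choose $c_0$ so that $2C_2c_0\le\delta_0$ and
$\sum_{i\ge0}(C_2\rho e^{-\eps i})^\alpha\le1$ for all admissible $\eps,\rho$.
Take a curve in $D_n$ of length less than $2s$ starting at $f^nx$. Consider its
longest initial segment whose image under $f^{j-n}$ has length at most
$C_2\rho e^{-\eps(n-j)}$ for every $j$. At points $f^ny$ of this segment,
Lemma~\ref{l.dist} gives (2), and therefore
\[
\|Df^{j-n}|T_{f^ny}D_n\|\le e^{S_j(y)-S_n(y)}\le\tfrac12C_2e^{\beta-\eps(n-j)}.
\]
The length bounds are thus strict, so the segment is the whole curve. This proves
(1) and (2). The pre-ball lies in the compact set of those
$y\in B_D(x,C_2\rho e^{-\eps n})$ with $\dist(f^jx,f^jy)\le\delta_0$ for all
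$j\le n$. As $f^n$ maps that set into $D_n$, the depth assertion follows.
Finally, (F3) and (F1) give (3).
\end{proof}

\begin{lemma}\label{l.limit}
Fix $\eps$ and $\rho$, and let $\beta=0$. If $\Lambda$ contains no local unstable
disk, there are $n_0$ and $\eta>0$ such that every ball $B_{D_n}(f^nx,\rho)$
given by Lemma~\ref{l.ball} with $n\ge n_0$ has a point at distance at least
$2\eta$ from $\Lambda$.
\end{lemma}

\begin{proof}
Otherwise there are such balls with $n\to\infty$ in smaller and smaller
neighbourhoods of $\Lambda$. Each contains a uniformly Lipschitz graph over a
ball of radius $\rho/2$, and a subsequence of these converges to a graph in
$\Lambda$. By Lemma~\ref{l.ball}, the backward iterates of the limit are flat and
shrink exponentially. By (F4) it is tangent to $E^{cu}$, hence $C^1$.
\end{proof}

\section{An unstable continuum inside $\Lambda$}\label{s.main}

Suppose that the conclusion of Theorem~\ref{t.main} fails for some $\delta$. It
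then fails for all smaller $\delta$. Given $c>0$, we show that
$\limsup S_n/\omega(n)\le3c$ almost everywhere in $W^s(\Lambda)$. Letting
$c\to0$ proves the theorem.

Put $b=6+1/\alpha$ and $\kappa=2b/c$. Fix $\delta\le\delta_0$ such that there is
no $\delta$-unstable continuum and
\begin{equation}\label{e.delta}
2(k+1)C_1\kappa\delta^\alpha\le\tfrac13<\tfrac12\log2 .
\end{equation}

\begin{lemma}\label{l.small}
There is $0<\eta<\delta$ with the following property. Let $W$ be flat and
connected, with $\diam W\le\eta$. If $W,\dots,f^j(W)$ lie within $\eta$ of
$\Lambda$, then they are all flat and have diameter at most $\delta$.
\end{lemma}

\begin{proof}
By (F1), only the diameter is in question. Suppose that there are counterexamples
with $\eta\to0$. For each, let $i+1$ be the first time the diameter exceeds
$\delta$. Then $i\to\infty$ and $\diam f^i(W)\ge\delta/\sup\|Df\|$. A Hausdorff
limit of the closures of the sets $f^i(W)$ is a continuum in $\Lambda$, not a
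point, whose backward iterates are flat and have diameter at most $\delta$. By
(F4) it is a $\delta$-unstable continuum, which is impossible.
\end{proof}

Let $D$ be a $cu$-manifold of finite volume. Let $E\subset D$ be a compact set
whose forward iterates all lie within $\eta/8$ of $\Lambda$. It suffices to prove
our bound almost everywhere in $E$. Indeed, every orbit in $W^s(\Lambda)$
eventually stays that close to $\Lambda$, and Fubini's theorem applies in the
foliated boxes. For a large integer $m$ put
\[
\eps=\frac{c\log m}{m},\qquad L=\lceil\kappa m\rceil,\qquad r=m^{-1/\alpha},
\qquad a=b\log m .
\]
Then $10r\le c_0\eps^{1/\alpha}$, so $V_n(x,10r)$ is defined at every
$\eps$-hyperbolic time $n$ of every $x\in E$. For $1\le j\le L$ let
\[
G_{n,j}=\{x\in E:\ n\text{ and }n+j\text{ are $\eps$-hyperbolic times, }
S_{n+j}(x)-S_n(x)\ge a\}.
\]
Let $Y_n$ be the set of points of $D$ whose distance to $\Lambda$ first exceeds
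$\eta/4$ at a time in $(n,n+L]$. Each point lies in at most $L$ of the sets
$Y_n$.

\begin{proposition}\label{p.key}
For large $m$, all $n$ and all $1\le j\le L$,
\[
\leb(G_{n,j})\le Cm^{-6}+C2^{m/2}\leb(Y_n).
\]
\end{proposition}

\begin{proof}
Write $G=G_{n,j}$ and take a maximal $r$-separated subset of $f^n(G)$ in $D_n$.
The balls of radius $r$ around its points cover $f^n(G)$. By (F3), those of
radius $2r$ have bounded overlap. Let $B\subset B'$ be such a pair of concentric
balls. By Lemma~\ref{l.ball}(2), it is enough to prove
\begin{equation}\label{e.key}
\leb(B\cap f^nG)\le Cm^{-6}\leb(B)+2^{m/2}\leb(B'\cap f^nY_n).
\end{equation}
On $B'$ consider the function $u(z)=\max_{0\le i\le j}\dist(f^iz,\Lambda)$.

Suppose first that $u<\eta/2$ on $B$. Then $\leb(f^jB)\le C$, by
Lemma~\ref{l.small} and (F2). Since $J_j\ge ka$ on $f^n(G)$, the left side of
\eqref{e.key} is at most $Ce^{-ka}\le Cm^{-6}r^k$, as required.

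Now suppose that $u\ge\eta/2$ somewhere in $B$. Let $W$ be a connected component
of $\{u<\eta\}\cap\operatorname{int}B'$ containing a point $y\in B\cap f^n(G)$.
Since $u(y)\le\eta/8$ and $B$ is path connected, there is $z\in W\cap B$ with
$u(z)=\eta/2$. By Lemmas~\ref{l.small} and~\ref{l.dist}, each $S_i$ and $J_i$
with $i\le j$ varies on $W$ by at most $\beta/2$, where
\[
\beta=2C_1\big(1+(L+1)\delta^\alpha\big).
\]
As $j$ is an $\eps$-hyperbolic time for $y$, it is an $(\eps,\beta)$-hyperbolic
time for $z$.

Consider the pre-ball $V=V_j(z,re^{-\beta}/(2C_2))$ in $D_n$. It is connected, it
lies in $B_{D_n}(z,r/2)$, and $|u-\eta/2|\le r/2$ on it. Hence $V\subset W$.
Points of $f^{-n}(B')$ stay within $\eta/8+2C_2r\le\eta/4$ of $\Lambda$ up to
time $n$, so also $V\subset f^n(Y_n)$. By (F2) and (F3), $\leb(f^jW)\le C$ and
$\leb(f^jV)\ge C^{-1}(re^{-\beta})^k$. Using \eqref{e.delta}, we get for large
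$m$
\[
\leb(W)\le Cr^{-k}e^{(k+1)\beta}\leb(V)\le2^{m/2}\leb(W\cap f^nY_n).
\]
Summing over these components gives \eqref{e.key}.
\end{proof}

Let $\mathcal N(x)$ be the number of pairs $(n,j)$ with $n<2^{m+1}$, $j\le L$ and
$x\in G_{n,j}$. The proposition gives
\begin{equation}\label{e.mean}
\int_E\mathcal N\,d\leb\le C2^mLm^{-6}+C2^{m/2}L^2\le C2^mm^{-5}.
\end{equation}

Suppose that $x\in E$ and $S_N(x)\ge3\eps N$ for some $2^m\le N<2^{m+1}$. Split
$\{1,\dots,N\}$ into at most $N/L+1$ intervals with at most $L$ elements each.
The running maximum of $X$ does not change over an interval without hyperbolic
times. Over any other interval it increases by at most $C_0+S_{n'}-S_n$, where
$n$ and $n'$ are the first and last hyperbolic times in it. The difference
$S_{n'}-S_n$ is at most $C_0L$, and it is less than $a$ unless
$x\in G_{n,n'-n}$. Therefore
\[
2\eps N\le X_N(x)\le(N/L+1)(C_0+a)+C_0L\,\mathcal N(x).
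\]
By the choice of $\kappa$, the first term on the right is $(\frac12+o(1))\eps N$.
So $\mathcal N(x)\ge2^mm^{-2}$ for large $m$, and by \eqref{e.mean} such points
form a set of measure at most $Cm^{-3}$.

By the Borel--Cantelli lemma, almost every $x\in E$ has $S_N(x)<3cN(\log m)/m$
for all large $N$, where $m=\lfloor\log_2N\rfloor$. Since
$N(\log m)/m\sim\omega(N)\log2$, this proves Theorem~\ref{t.main}, and with it
Corollary~\ref{c.cantor}.

\section{Existence of unstable disks}\label{s.disks}

In this section we assume that $\Lambda$ contains no local unstable disk, and
contradict the hypotheses of Theorems~\ref{t.one} and~\ref{t.dim}.

\subsection{One-dimensional case}
Assume the hypotheses of Theorem~\ref{t.one}. By an \emph{arc} we mean a $C^1$
arc contained in $\Lambda$ and tangent to $E^{cu}$. Put
$\kappa=\min\{1,|\log\lambda|/3\}$. If an arc has depth $r\le1/2$ at $z$, then
\begin{equation}\label{e.noburst}
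S_j(z)\le\kappa j+C|\log r|\quad\text{for all }j\ge0 .
\end{equation}
Indeed, a $\kappa$-hyperbolic time larger than a suitable multiple of $|\log r|$
would give, by Lemma~\ref{l.ball}, a ball of radius $c_0\kappa^{1/\alpha}$ inside
$\Lambda$, against Lemma~\ref{l.limit}. So $S_j(z)-\kappa j$ attains its maximum
before that time.

The plaque family theorem \cite[Theorem 5.5]{HPS} provides $C^1$ disks
$W^{cs}(z)$, $z\in\Lambda$, that are tangent to $E^{cs}_z$ at $z$, depend
continuously on $z$, and are locally invariant. Suppose that
\begin{equation}\label{e.contr}
S_j(z)\le2\kappa j+b\quad\text{for all }j\ge0 .
\end{equation}
By domination, $\prod_{i<j}\|Df|E^{cs}_{f^iz}\|\le e^{b-\kappa j}$. Hence
$\dist(f^jy,f^jz)\le C_be^{-\kappa j/2}\dist(y,z)$ for all $j$ and all $y$ in a
neighbourhood of $z$ in $W^{cs}(z)$ whose size depends only on $b$.

\begin{lemma}
Some arc has an interior point satisfying \eqref{WE}.
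\end{lemma}

\begin{proof}
Take a compact set $E$ of positive volume on which \eqref{WE} holds and whose
iterates approach $\Lambda$ uniformly. Apply Theorem~\ref{t.main} to the compact
invariant set $\Lambda'=\bigcap_n\overline{\bigcup_{j\ge n}f^j(E)}\subset\Lambda$.
A small subcontinuum of an unstable continuum is a graph over an interval, so
$\Lambda'$ contains an arc $\Gamma$. By \eqref{e.noburst}, condition
\eqref{e.contr} holds with a uniform $b$ near an interior point of $\Gamma$. The
contracted neighbourhoods in the plaques through these points form a continuous
family of hypersurfaces transverse to $\Gamma$. They therefore cover an open set
that meets $\Lambda'$, and one of them contains an iterate of a point of $E$. By
Lemma~\ref{l.dist}, its centre satisfies \eqref{WE}.
\end{proof}

Let $z\in\Gamma$ be such a point. Choose a large $N$ with $S_N(z)\ge2\eps N$,
where $\eps=1/\log N$, and put $r=\eps^{2/\alpha}$. The point $z$ has at least
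$\eps N/C_0$ $\eps$-hyperbolic times $n$, and at each of them $f^n(\Gamma)$ has
depth $r$ at $f^nz$. By \eqref{e.noburst}, the maximum of $S_j(z)-2\kappa j$ over
$j\ge n$ is attained at some $n'\le n+C|\log r|$. Then $n'$ is also
$\eps$-hyperbolic, and $f^{n'}z$ satisfies \eqref{e.contr} with $b=0$.

There are $N^{1-o(1)}$ distinct times $n'$, while $M$ is covered by $N^{o(1)}$
sets of diameter $r^2$. So there are $w=f^{n'}z$ and an $\eps$-hyperbolic time
$q\ge\sqrt N$ for $w$ such that $\dist(w,f^qw)\le r^2$.

We finish with the usual closing construction (compare \cite{Ka}). Suppose that an
arc $\gamma_l$ has depth $r/2$ at a point $w_l\in W^{cs}(w)$ within $r$ of $w$.
Such an arc exists for $w_0=w$. By Lemma~\ref{l.dist}, $q$ is an
$(\eps,4C_1)$-hyperbolic time for $w_l$. Since $\eps q$ is large,
Lemma~\ref{l.ball} gives an arc $\gamma_{l+1}\subset f^q(\gamma_l)$ of radius $r$
around $f^qw_l$, on which $f^{-q}$ at least halves lengths. Its centre is within
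$Cr^2$ of $w$. It thus crosses $W^{cs}(w)$ at a point $w_{l+1}$ within $Cr^2$ of
that centre, and we can repeat the construction.

A $C^1$ limit of the arcs $\gamma_l$ is an arc $\gamma$ of length $2r$ such that
$f^{-iq}(\gamma)$ has length at most $2^{1-i}r$ for all $i$. It is a local
unstable disk, and this contradiction proves Theorem~\ref{t.one}.

\subsection{Sets of full dimension}
Let $\eps=\min\{1,c/2\}$. Fix a small $\rho$, and let $R=(1+C_2)\rho$, so that
$10R\le c_0\eps^{1/\alpha}$. We consider all pairs $(D,z)$ where $D$ has depth
$10R$ at $z$. Constants do not depend on the pair. Take $n_0$ and
$\eta\le\delta_0$ from Lemma~\ref{l.limit}, applied with radius $\rho/2$.
Increase $n_0$ so that $20C_2Re^{-\eps n_0}\le\min\{R,\eta\}$.

We use the covering argument of \cite[Section 5]{AP}. Suppose that each point $x$
of a subset of $B_D(z,2R)$ is assigned an $\eps$-hyperbolic time $n(x)\ge n_0$.
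Select a maximal disjoint family of pre-balls $V_{n(x_i)}(x_i,\rho)$, taking the
times in increasing order. By Lemma~\ref{l.ball}(1), each $x$ lies in some
$V_{n(x_i)}(x_i,R)$ with $n(x_i)\le n(x)$. These larger pre-balls have volume
comparable to that of the smaller ones.

For $n\ge n_0$, let $H_n$ be the set of $x\in B_D(z,2R)$ that have $n$ as an
$\eps$-hyperbolic time and stay within $\eta/2$ of $\Lambda$ until then. By
Lemmas~\ref{l.ball} and~\ref{l.limit}, a definite proportion of $V_n(x,\rho)$
first leaves the $\eta$-neighbourhood of $\Lambda$ at a time in $(n-n_0,n]$. The
covering argument gives $\sum_n\leb(H_n)\le C$. Let $Z(b)$ be the set of points
of $B_D(z,2R)$ for which $X$ reaches $b$ before the orbit leaves the
$\eta/2$-neighbourhood. Counting hyperbolic times, we get $\leb Z(b)\le C/b$ for
large $b$.

Let $Q(a)$ be the supremum, over all pairs, of the volume of the set of
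$x\in B_D(z,R)$ for which $X$ reaches $a$ before the orbit leaves the
$\eta/4$-neighbourhood. For $a\ge b$, assign to such an $x$ the first time $n(x)$
at which $X\ge b$, and apply the covering argument. If $b$ is large, the disjoint
pre-balls lie in $Z(b/2)$, as one sees by stopping at time $n(x_i)-n_0$. If
$n(x_i)\le n(x)$, then $X_{n(x_i)}(x)\le b+C_0$. Applying the definition of $Q$
to the pairs $(D_{n(x_i)},f^{n(x_i)}x_i)$, and using bounded distortion, we get
\[
Q(a)\le\frac Cb\,Q(a-b-C_0).
\]
Fixing a large $b$, we conclude that $Q(a)\le Ce^{-\gamma a}$ for some
$\gamma>0$.

In a foliated box, let $E_n$ be the set of points with $S_n\ge2\eps n$ whose
forward orbit stays within $\eta/8$ of $\Lambda$. Take $\ell>\log\sup\|Df\|$. For
large $n$, points within $e^{-\ell n}$ of $E_n$ stay within $\eta/4$ of $\Lambda$
up to time $n$, and have $X_n\ge\eps n-2C_1$ by Lemma~\ref{l.dist}. By Fubini's
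theorem they fill a volume at most $Ce^{-\gamma\eps n}$. So $E_n$ is covered by
$Ce^{(\ell\dim M-\gamma\eps)n}$ balls of radius $2e^{-\ell n}$, and
$\limsup E_n$ has Hausdorff dimension at most $\dim M-\gamma\eps/\ell$. Every
point of $W^s(\Lambda)$ satisfying \eqref{NUE} has an iterate in one of these
finitely many sets. Theorem~\ref{t.dim} follows.

\section{A homoclinic orbit attracting positive volume}\label{s.sharp}

We prove Theorem~\ref{t.sharp}, reusing letters from earlier sections. We first
build a local diffeomorphism $g$ in $\RR^3$ with a neutral fixed point, a
homoclinic orbit, and a sequence of circuits accumulating on that orbit. One turn
of a circuit takes $O(1/h)$ iterates and expands by a power of $1/h$. A typical
point makes $e^{c/h}$ turns and then passes to the next circuit.

Write $z=(t,x,y)=(t,\xi)$ and $\mathbf e=(1,0,0)$. By \emph{norm} we mean the
$C^{1+\alpha}$ norm. By interpolation, for $0<h\le1$,
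\begin{equation}\label{e.interp}
|u|,|Du|\le B\ \text{ and }\ |D^2u|\le B/h\quad\text{imply}\quad
\|u\|\le CBh^{-\alpha}.
\end{equation}

\subsection{The homoclinic orbit}
We start with a construction of Denjoy type. Fix $1<\gamma<1/\alpha$ and a large
$j_0$, and put
\[
v_j=j^{-\gamma},\qquad t_j=\sum_{i>j}v_i,\qquad I_j=[t_j-0.4v_j,\,t_j+0.4v_j].
\]
Let $V$ be a nondecreasing function which is zero for $t\le0$, equal to $v_j$ on
$I_j$ for $j\ge j_0$, and constant to the right of $I_{j_0}$. In the gaps use
rescaled copies of one smooth step function. In the $j$th gap $|V'|\le C/j$, and
the H\"older constant of $V'$ is at most $Cj^{\alpha\gamma-1}$. So $V$ has small
norm, and $\|(v_J-V)^+\|\to0$ as $J\to\infty$. The map $G(z)=z+V(t)\mathbf e$ is
a translation on $I_j\times\RR^2$, and takes $t_j$ to $t_{j-1}$.

Let $\Psi$ be the identity on $\{t\le t_{j_0}+0.4v_{j_0}\}$ and the translation
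by $-t_{j_0-1}\mathbf e$ on $\{t\ge t_{j_0}+0.6v_{j_0}\}$. Put $g=\Psi\circ G$
where this is defined. Then $\Lambda_0=\{0\}\cup\{t_j\mathbf e:j\ge j_0\}$
consists of a fixed point and a homoclinic orbit. We shall perturb $G$ off the
$t$-axis, keeping it $C^1$ close to the identity. For now, $S_n$ denotes the
Birkhoff sum of $\log\co(Dg)$.

Fix a large $m_0$. Let $\ell_m=16^{-m}$, and mark in the $\xi$-plane the points
\[
c_m=(0,2^{-m}),\qquad o_m=(0,\tfrac34\,2^{-m}),\qquad
i_m=o_{m-1}-(0,\ell_{m-1}).
\]
For $m\ge m_0$, add to $G$ bumps of height $O(\ell_m)$ and radius $2^{-m}/20$, so
that $g$ is a translation near $(t_{j_0},c_m)$ and near $(t_{j_0},o_m)$, with
\[
g(t_{j_0},c_m)=(-\ell_m,c_m),\qquad g(t_{j_0},o_m)=(-\ell_m,i_{m+1}).
\]
The bumps have $C^2$ norms $O(4^{-m})$.

Choose disjoint closed rectangles $R_m$ converging to $0$, and rectangles
$R_m'\subset\operatorname{int}R_m$ containing the segment $[i_m,o_m]$ in their
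interior. Let $O_m$ be a ball around $(-\ell_{m-1},i_m)$ whose radius is smaller
than $\ell_m$ and than the distance from that segment to $\partial R_m'$.

\subsection{One circuit}

\begin{proposition}\label{p.circuit}
Given $m\ge m_0$, a small $\tau>0$ and a measure $\nu$ on $O_m$ with bounded
density, there is $c>0$ with the following property. For every $n_0$ there is a
perturbation of $G$ of norm less than $\tau$, supported in
$\{|t|\le3\ell_{m-1}\}\times R_m$, such that for all $z\in O_m$ outside a set of
$\nu$-measure at most $\tau$:
\begin{enumerate}
\item the orbit of $z$ reaches $O_{m+1}$ in uniformly bounded time; until then,
$\xi$ stays in $R_m$ and $t$ stays within $3\ell_{m-1}$ of $\{0\}\cup\{t_j\}_j$;
\item $S_n(z)\ge c\,\omega(n)$ at some earlier time $n\ge n_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Move the origin of the $\xi$-plane to $c_m$. Fix $0<b<\min\{1/6,1-\alpha\}$, and
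fix $\rho>0$ small compared with the width of $R_m'$. We choose small
$\eta,\kappa>0$ below, and finally let $J\to\infty$. Put $h=v_J$ and
$p=e^{-\kappa/h}$, and let $q$ be an even integer with $q\sim h^{-b}$. Constants
do not depend on $h$.

\smallskip
\emph{Step 1: a slow channel.}
Add $(h-V(t))^+\mathbf e$ to $G$, multiplied by a fixed cutoff equal to $1$ near
$[-2\ell_{m-1},\ell_m]\times R_m'$. The norm of this perturbation tends to zero.
Now $G$ is the translation by $h\mathbf e$ on the \emph{channel}
$[-2\ell_{m-1},t_J+0.4h]\times R_m'$. An orbit in the channel is described by
$(s,\xi)$, where $s=t-t_J\bmod h$.

In any slab $t'<t<t''$ of fixed width, we can modify $G$ so that crossing the
slab changes $(s,\xi)$ by the time-one map of a vector field $Y(s,\xi)$, with
flow $\varphi$, of one of the following types. Fields are always multiplied by a
fixed cutoff in $\xi$, equal to $1$ on $R'_m$ and supported close to it.
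\begin{itemize}
\item[(a)] $Y$ has no $s$-component, $|Y|,|DY|\le Cq$ and $|D^2Y|\le Cq/h$. Take
a fixed smooth function $\theta(t)$ rising from $0$ to $1$ in the slab, and set
$G(z)=\varphi^{\theta(t+h)-\theta(t)}(z)+h\mathbf e$. Along an orbit the flow
times add up to $1$. By \eqref{e.interp}, the norm is $O(qh^{1-\alpha})=o(1)$.
\item[(b)] $Y=(\kappa/h)Y_0(\xi)$, where $Y_0$ is a fixed field on the
$\xi$-plane. The same formula gives a perturbation of $C^2$ norm $O(\kappa)$.
\item[(c)] $Y$ is parallel to $\mathbf e$, satisfies the bounds in (a), and
vanishes near some plane $s=s_0$. The lifts of this plane cut the slab into
cells. Set $G=\varphi^{1/T}+h\mathbf e$ on $T\asymp1/h$ consecutive cells. The
norm is again $o(1)$.
\end{itemize}
We use a bounded number of slabs. The total norm is therefore less than $\tau/2$
if first $\kappa$, and then $h$, is small.

The \emph{loss} along a piece of orbit is the sum of $-\log\co(Dg)$. In any slab
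it is at most $C/h$. In types (a) and (b) it is at most $C$ if $DY=0$ and
$|Y|\le C$ along the trajectory, since then $DG=I+O(h)$. In type (c) it is at most
the supremum of $\|DY\|$ along the trajectory.

\smallskip
\emph{Step 2: sorting.}
Let $Q=\{(s,x,y):|x|\le0.3qh,\ |y|\le q^2h\}$. Our aim is to bring all but an
exponentially small part of $Q$ into $|s|\le0.3h$, by translations. In successive
slabs inside $-\ell_m/2<t<0$, apply the following fields.
\begin{itemize}
\item[(i)] $2|\log h|\,h\,w(s/h)\,\mathbf e$. Here $w$ is $1$-periodic and
supported within $\eta$ of $\pm\frac14$, with $|w'|\le2$ and
$w(\pm\frac14+u)=u$ for $|u|\le\eta/2$. The time-one map $\phi$ stretches the
$\eta h^3/2$-neighbourhoods of $\pm h/4$ affinely onto their
$\eta h/2$-neighbourhoods.
\item[(ii)] $a_0\psi(s/h)\partial_x$, with $a_0=4qh$. Here $\psi$ is
$1$-periodic. Outside the $\eta/2$-neighbourhoods of $\pm\frac14$, it is $-1$ on
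$(-\frac14,\frac14)$ and $1$ on $(\frac14,\frac34)$. In those neighbourhoods it
is monotone, zero at $\pm\frac14$, and affine where $|\psi|\le\frac12$.
\item[(iii)] $a_i\chi(x/a_{i-1})\partial_x$ for $i=1,\dots,l$, where
$l=\lceil1/b\rceil$ and $a_i=a_0(\rho/a_0)^{i/l}$. Here $\chi$ is odd and
nondecreasing, zero on $[0,\frac14]$ and $1$ on $[\frac12,\infty)$. These fields
have type (a), because $a_i/a_{i-1}\le Cq$. Together they fix the points with
$|x|\le qh$, and translate those with $|x|\ge a_0/2$ into $|x|\ge\rho$.
\item[(iv)] Two fields of type (b), parallel to $\partial_x$, depending only on
$x$ and supported in $|x|<\rho$. The first has $Y_0=x\partial_x$ for
$|x|\le\rho/2$. The second has $Y_0=(x\mp\rho/4)\partial_x$ for
$|x\mp\rho/4|\le\rho/8$.
\item[(v)] $\sigma(x)\partial_y$. Here $\sigma=0$ for $x\le-3\rho/8$,
$\sigma=-2^{-m-2}$ for $|x|\le\rho/8$, and $\sigma=4q^2h$ for $x\ge3\rho/8$. In
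between, $\sigma$ is monotone with bounded $C^2$ norm.
\item[(vi)] The negatives of the fields (i)--(iv), in reverse order.
\end{itemize}
Trajectories from $Q$ stay in $R_m'$, where (i)--(iv) commute with translations
in $y$. So the net effect changes only $y$. Let
\[
\zeta(s,x)=x+a_0\psi(\phi(s)/h),\qquad\zeta_\pm=p\rho/4\pm p^2\rho/8 .
\]
The $x$-coordinate after (iv) is an increasing function of $\zeta$. It equals
$\pm\rho/8$ at $\pm\zeta_-$ and $\pm3\rho/8$ at $\pm\zeta_+$. Taking
$\eta\le1/20$, we have the following cases.
\begin{itemize}
\item If $\zeta\le-\zeta_+$, the point is unchanged, and $|s|\le0.3h$.
\item If $\zeta\ge\zeta_+$, then $y$ increases by $4q^2h$, and
$0.2h\le s\le0.8h$.
\item If $|\zeta|\le\zeta_-$, then $\xi$ ends within $Cq^2h$ of $o_m$, and
$|s|\le0.3h$. We say that the point \emph{exits}.
\end{itemize}
In the first two cases we say that the point \emph{continues}. All other points
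are \emph{discarded}.

Finally, translate the points of the second case by $-\frac h2\mathbf e$. For
this use two fields of type (c), supported in $2q^2h<y<6q^2h$, each equal to
$-\frac h4\mathbf e$ on the region it sweeps. Each of these regions omits an
$s$-interval of length $0.15h$, so such fields exist.

\smallskip
\emph{Step 3: closing the circuit.}
Every point that is not discarded now reaches $t=t_J+s$ with $|s|\le0.3h$, and
travels through the sets $I_j\times R_m'$. The linear map
\[
\mathcal A(s,x,y)=q\,(y,s,x)
\]
is $q$ times a rotation. Let $J'=\lfloor\sqrt J\rfloor$, and let $\mathcal B$ be
a conformal $J'$th root of $\mathcal A$ with $\mathcal B-I=O(\log q/J')$. For
$J'\le j<2J'$, add $(\mathcal B-I)(z-t_j\mathbf e)$ to $G$ on the ball of radius
$0.2v_j$ around $t_j\mathbf e$, and cut it off within radius $0.4v_j$. By
\eqref{e.interp}, the norm is $O((J')^{\alpha\gamma-1}\log q)=o(1)$.

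For these $j$ we have $v_j\asymp\sqrt h\gg q^3h$. So continuing points pass
through the inner balls and undergo exactly $\mathcal A$, which adds $\log q$ to
$S_n$. They return to the channel at $t=-\ell_m+O(q^3h)$, with coordinates in
$Q$. This completes a \emph{turn}, and it takes at most $C/h$ iterates. Exiting
points miss the balls and arrive in $O_{m+1}$.

To enter the circuit, place two fields of type (a) in
$-\ell_{m-1}/2<t<-2\ell_m$. The first translates $i_m$ to $c_m$. The second is
linear, with time-one map $(x,y)\mapsto(qhx,q^2hy)$. They bring $O_m$ into $Q$.

\smallskip
\emph{Step 4: the number of turns.}
Consider the lattice $\Gamma=h\ZZ\times\frac12qh\ZZ\times\frac12q^2h\ZZ$. It
contains $\mathcal A\Gamma$, and it contains $\mathcal A(-h/2,0,4q^2h)$. Hence a
turn projects to a single affine map $F$ of $\RR^3/\Gamma$, with linear part
$\mathcal A$. This map preserves Haar probability measure. With a suitable
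origin, $F^3$ is multiplication by $q^3$. The measure that enters $Q$ from $\nu$
projects to one with density at most $C_\nu$, a constant independent of $h$ and
$\eta$.

Where $|\zeta|\le qh$ in $Q$, we have $\zeta=x\pm\Theta(s\mp h/4)$, with
$\Theta\asymp qh^{-2}$. For small $h$, the points that do not continue thus
project to a set of measure at most $p$, and the discarded points to a set of
measure at most $p^2$. So, outside a set of $\nu$-measure $O(\sqrt p)$, a point
continues for $n_1=\lceil p^{-1/2}\rceil$ turns and is not discarded in the first
$n_2=\lceil p^{-3/2}\rceil$ turns.

Consider the exiting points with $|x|\le0.1qh$ and $s$ near $h/4$. No other point
of $Q$ has the same projection as one of these. After rescaling the torus to
$\RR^3/\ZZ^3$, their projection is a slab of bounded slope, definite width, and
thickness at least $p^{1.1}$. Put $T=\lceil1/h\rceil$. Since $q^{-3T}\ll p^2$,
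the slab contains a union of cubes of the grid of mesh $q^{-3T}$ with measure at
least $p^{1.2}$. Under Haar measure, the visits of $F^{3T}$ to this union are
independent. Hence the points that continue for $n_2$ turns have $\nu$-measure at
most
\[
C_\nu(1-p^{1.2})^{n_2/(3T)-1}=o(1).
\]
This proves (1) outside a set of measure $o(1)$.

\smallskip
\emph{Step 5: growth.}
Suppose that a turn starts with $s$ farther than $\eta h^3$ from $\pm h/4$. Then
all the fields, except (i) and its negative, are bounded and have zero derivative
along the trajectory. Those two fields lose at most $8|\log h|$, and they lose
nothing if $s$ is farther than $\eta h$ from $\pm h/4$. So every turn adds at
least $\log q-C-Z(s)$ to $S_n$, where
\[
Z=8|\log h|\,\mathbf 1_{\{\dist(s,\pm h/4)\le\eta h\}}
+\frac Ch\,\mathbf 1_{\{\dist(s,\pm h/4)\le\eta h^3\}} .
\]
The Haar mean of $Z$ is at most $33\eta|\log h|$ for small $h$. By Markov's
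inequality, $\sum_{i<n_1}Z\circ F^i\le\frac14n_1\log q$ outside a set of
$\nu$-measure $140C_\nu\eta/b$. Choose $\eta$ so that this is less than $\tau/2$.

Entering the circuit loses at most $C/h$. So at the end of $n_1$ turns the
remaining points have $S_n\ge\frac12n_1\log q$, where $n_1\le n\le Cn_1/h$. As
$h\to0$, we have $\log n\sim\kappa/(2h)$ and $\log\log n\sim|\log h|$. Therefore
\[
S_n\ge C^{-1}nh|\log h|\ge c\,\omega(n),
\]
with $c$ independent of $h$, and $n\ge n_0$ for small $h$.
\end{proof}

\subsection{The diffeomorphism}
Apply the proposition for $m=m_0,m_0+1,\dots$, with numbers $\tau_m$ whose sum is
small. Start with normalized volume on $O_{m_0}$. At each later stage, let $\nu$
be the distribution of the surviving points on their arrival in $O_m$. It has
bounded density, because the arrival times are bounded and $g$ is at most
two-to-one with Jacobian bounded below. Since $A_n=o(\omega(n))$ and $c$ does not
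depend on $n_0$, we can arrange that $S_n\ge mA_n$ at some time during the $m$th
stage, counting from the start in $O_{m_0}$. Later perturbations do not affect
earlier stages. We obtain a $C^{1+\alpha}$ map $G$ and a positive volume set of
points which approach $\Lambda_0$ and satisfy $\limsup S_n/A_n=\infty$.

The domain of $\Psi$ cuts out two boxes in $[-2,2]^4$. On the first use the map
$(z,w)\mapsto(\Psi z,w/4)$, and on the second the map
$(z,w)\mapsto(\Psi z,(w+5)/4)$. These are orientation preserving embeddings of
disjoint boxes with disjoint images. By the disk theorem \cite{Pa} they extend to
a smooth diffeomorphism $\hat\Psi$ of $S^4$. Using a cutoff, extend
$G\times\mathrm{id}$ from $[-3,3]^4$ to a diffeomorphism $\hat G$ of $S^4$. Take a
metric that is Euclidean on that cube, and put
\[
f=\hat\Psi\circ\hat G,\qquad\Lambda=\bigcap_{n\ge0}f^n(\Lambda_0\times[-2,2]).
\]
Each full orbit of $g$ in $\Lambda_0$ has exactly one lift to $\Lambda$, so
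$\Lambda$ is a fixed point together with one homoclinic orbit. The splitting
$E^{cu}=\RR^3\times0$, $E^{cs}=0\times\RR$ is dominated, and the sums $S_n$ of
$f$ are those of $g$. If $z$ survives all stages and $|w|<2$, the limit set of
$(z,w)$ is an invariant subset of $\Lambda_0\times[-2,2]$, hence of $\Lambda$.
This proves Theorem~\ref{t.sharp}.

\section{A solenoid attracting positive volume}\label{s.nodisk}

To prove Theorem~\ref{t.nodisk}, we let orbits leak slowly through a sequence of
thin annuli, each carrying two positive exponents. That a bounded centre
direction can have a positive exponent is the phenomenon of Shub and Wilkinson
\cite{ShW}; see also \cite{DLPV}.

\subsection{One annulus}
Let $\TT=\RR/\ZZ$, and fix a nonzero smooth function $\sigma$ supported in
$(-\frac12,\frac12)$. Choose a smooth function $\psi$ on $\TT$ that vanishes near
$0$, with $\int\psi=0$ and $\int\psi^2=1$. Take $\int(\psi')^2$ so large that
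\[
H=\tfrac12(\sigma')^2\int(\psi')^2-\tfrac12(\sigma'')^2
\]
has integral greater than $2$. We can then choose a smooth $v$, supported in
$(-2,2)$, with $v'=1-H$ on $[-1,1]$ and $v(-1)>0>v(1)$. Define
\[
\Phi_a(\theta,y)=\big(\theta-a\sigma(y)\psi'(\theta),\
y+a\sigma'(y)\psi(\theta)+a^2v(y)\psi(\theta)^2\big).
\]
For small $a$ this is a diffeomorphism of $\TT\times\RR$ that maps
$\mathcal R=\TT\times[-1,1]$ into itself. For an integer $N$ and a smooth
function $b$, let $L_b(\theta,y)=(N\theta,y-b(y))$. Implied constants below do
not depend on $N$ or $a$.

\begin{lemma}\label{l.annulus}
Let $N$ be large, $0<a\le1/N$ and $\|b\|_{C^2}\le a^3$. If $g=L_b\circ\Phi_a$
maps $\mathcal R$ into itself, then almost everywhere in $\mathcal R$
\[
\liminf_{n\to\infty}\frac1n\sum_{j<n}\log\co(Dg)\circ g^j\ge a^2(1-C/N).
\]
\end{lemma}

\begin{proof}
Suppose that $u=1+O(1/N)$ and that $\beta$, $\gamma$ and $d-1$ are $O(a)$. Then
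\begin{equation}\label{e.conorm}
\log\co\begin{pmatrix}Nu&N\beta\\ \gamma&d\end{pmatrix}
=\log d-\beta\gamma-\tfrac12\beta^2+O(a^2/N).
\end{equation}
Indeed, the second column of the inverse is $(-\beta,u)/(ud-\beta\gamma)$. The
first column is $O(1/N)$, and their inner product is $O(a/N)$. So the norm of the
inverse is the length of the second column, up to $O(a^2/N^2)$. For $Dg$ this
gives
\[
\log\co(Dg)=a\sigma''\psi
+a^2\Big(v'\psi^2-\tfrac12(\sigma''\psi)^2+\tfrac12(\sigma'\psi')^2\Big)+O(a^2/N).
\]
On each horizontal circle in $\mathcal R$, the coefficient of $a$ has mean $0$
and that of $a^2$ has mean $v'+H=1$.

The line $\theta=0$ is invariant. A graph over $[0,1)$ with slope at most $Ca/N$
and second derivative at most $1$ in absolute value is mapped onto $N$ such
graphs. On a horizontal circle, let $\mathcal F_n$ be the partition into the
$N^n$ arcs that $g^n$ maps onto such graphs. Along these graphs, the logarithm of
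the expansion in $\theta$ has derivative $O(a)$. At time $j<n$, an atom of
$\mathcal F_n$ has width at most $(2/N)^{n-j}$. So, given $\mathcal F_n$, the
$\theta$-coordinate at time $n$ has density $1+O(a/N)$, while $y$ varies by
$O(a/N)$. The conditional expectation of $\log\co(Dg)\circ g^n$ is thus at least
$a^2(1-C/N)$.

This function differs from its conditional expectation on $\mathcal F_{n+1}$ by
$O(a/N)$, and from that on $\mathcal F_{n+i}$ by $O((2/N)^i)$. For fixed $i$,
apply the strong law for bounded martingale differences along each residue class
of $n$ modulo $i$. Letting $i\to\infty$ gives the assertion.
\end{proof}

\subsection{The diffeomorphism}
Let $\mathbb D$ be the closed unit disk, and consider the solenoid map
\[
(\theta,w)\mapsto\big(N\theta,\ \tfrac12e^{2\pi i\theta}
+\kappa e^{2\pi il\theta}w\big)
\]
of an unknotted solid torus $\TT\times\mathbb D\subset S^3$. The image of the core
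is unknotted. So we can choose the integer $l$, and then a small $\kappa$, so that
this map extends to a diffeomorphism of $S^3$. Use a metric on $S^3\times S^1$
that is Euclidean in $(\theta,w,y)$ for $|y|\le2$.

Let $y_m=2^{-m}$ and $p_m=10\cdot2^m$ for $m\ge1$. On the annulus
$|y-y_m|\le0.2y_m$, let $\Phi$ be the lift of $\Phi_{a_m}$, close to the
identity, under the conformal covering
$(\theta,y)\mapsto(p_m\theta,p_m(y-y_m))$. Elsewhere let $\Phi$ be the identity.
If the $a_m$ are small and decrease fast enough, then $\Phi$ is $C^\infty$ and
$C^2$ close to the identity. For small $b$, we apply $\Phi$, then the solenoid
map, then $y\mapsto y-b(y)$. After cutting off $\Phi$ outside the solid torus, we
obtain a diffeomorphism $f_b$ of $S^3\times S^1$ that lies over
$g_b=L_b\circ\Phi$.

Take smooth functions $b_m\ge0$, positive exactly on $(y_m,3y_m)$ and small
enough for Lemma~\ref{l.annulus} after rescaling. Consider first
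$b=b_1+\dots+b_m$. The annulus $\mathcal R_m=\{|y-y_m|\le0.1y_m\}$ and the strip
$\{0.9y_m\le y\le1\}$ are then forward invariant. The partitions $\mathcal F_n$
of $g_b$ have bounded distortion. So almost every orbit in the strip makes
arbitrarily long stays in a neighbourhood of $\theta=0$ on which $\Phi$ is the
identity. During these stays it descends under $y\mapsto y-b(y)$, and hence it
enters $\mathcal R_m$.

We must compare the conorms of $f_b$ and $g_b$. Iterate the plane $dw=0$, and
write its images as $dw=w_1\,d\theta+w_2\,dy$. Along an orbit in $\mathcal R_m$
we eventually have $w_1=O(1/N)$ and $w_2=O(a_m/N)$. Passing to orthonormal bases
of these planes by the Gram--Schmidt process changes $u$ in \eqref{e.conorm} by
$O(1/N)$, changes $\beta$ and $\gamma$ by $O(a_m/N)$, and changes $d$ by
$O(a_m^2/N)$. So the logarithm of the conorm changes by $O(a_m^2/N)$. Fix $N$
large, once and for all. By Lemma~\ref{l.annulus}, $\liminf S_n/n\ge a_m^2/2$ for
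$f_b$ at almost every point of $\Omega=\TT\times\mathbb D\times(\frac34,1)$.

We now choose the $b_m$ inductively. Given $b_1,\dots,b_m$, there is $n_m\ge m$
such that, at time $n_m$, the inequalities $S_{n_m}>mA_{n_m}$ and $y<1.4y_m$ hold
on more than a proportion $1-2^{-m}$ of $\Omega$. This persists under $C^1$ small
perturbations. Take all later functions so small that it persists for
$b=\sum_ib_i$, and that this series converges in $C^\infty$.

Let $f=f_b$. Each region $0<y<1.4y_m$ is forward invariant. By the
Borel--Cantelli lemma, almost every point of $\Omega$ satisfies $y\to0$ and
$\limsup S_n/A_n=\infty$. These points converge to the solenoid
$\Lambda\subset\{y=0\}$. On $\Lambda$, let $E^{cs}$ be the $w$-plane, and let
$E^{cu}$ be spanned by $\partial_y$ and the unstable direction of the solenoid.
This splitting is dominated, and Theorem~\ref{t.nodisk} is proved.

\begin{thebibliography}{99}

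\bibitem{ABV} J. F. Alves, C. Bonatti, M. Viana, \emph{SRB measures for partially
hyperbolic systems whose central direction is mostly expanding}, Invent. Math.
\textbf{140} (2000), 351--398.

\bibitem{ADLP} J. F. Alves, C. L. Dias, S. Luzzatto, V. Pinheiro, \emph{SRB
measures for partially hyperbolic systems whose central direction is weakly
expanding}, J. Eur. Math. Soc. \textbf{19} (2017), 2911--2946.

\bibitem{AP} J. F. Alves, V. Pinheiro, \emph{Topological structure of (partially)
hyperbolic sets with positive volume}, Trans. Amer. Math. Soc. \textbf{360}
(2008), 5551--5569; arXiv:math/0603148.

\bibitem{BB} S. Ben Ovadia, D. Burguet, \emph{Generalized $u$-Gibbs measures for
$C^\infty$ diffeomorphisms}, arXiv:2506.18238.

\bibitem{Bo1} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov
diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{Bo2} R. Bowen, \emph{A horseshoe with positive measure}, Invent. Math.
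\textbf{29} (1975), 203--204.

\bibitem{CM} Y. Cao, Z. Mi, \emph{Physical measures for partially hyperbolic
systems with $u$-definite subbundles}, arXiv:2610.24743.

\bibitem{CDP} V. Climenhaga, D. Dolgopyat, Ya. Pesin, \emph{Non-stationary
non-uniform hyperbolicity: SRB measures for dissipative maps}, Comm. Math. Phys.
\textbf{346} (2016), 553--602.

\bibitem{DLPV} J. De Simoi, C. Liverani, C. Poquet, D. Volk, \emph{Fast--slow
partially hyperbolic systems versus Freidlin--Wentzell random systems}, J. Stat.
Phys. \textbf{166} (2017), 650--679.

\bibitem{DGT} N. Ding, S. Gan, Y. Tong, \emph{SRB measures for
$C^{1+\mathrm{Dini}}$ diffeomorphisms}, arXiv:2607.13530.

\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant manifolds}, Lecture
Notes in Math. 583, Springer, 1977.

\bibitem{Ka} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for
diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

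\bibitem{Ma} R. Ma\~n\'e, \emph{Hyperbolicity, sinks and measure in
one-dimensional dynamics}, Comm. Math. Phys. \textbf{100} (1985), 495--524.

\bibitem{Pa} R. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc.
\textbf{11} (1960), 274--277.

\bibitem{Pi} V. Pinheiro, \emph{Expanding measures}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire \textbf{28} (2011), 889--939.

\bibitem{PS} E. Pujals, M. Sambarino, \emph{Homoclinic tangencies and
hyperbolicity for surface diffeomorphisms}, Ann. of Math. \textbf{151} (2000),
961--1023.

\bibitem{SW} R. Shafikov, C. Wolf, \emph{Stable sets, hyperbolicity and
dimension}, Discrete Contin. Dyn. Syst. \textbf{12} (2005), 403--412.

\bibitem{ShW} M. Shub, A. Wilkinson, \emph{Pathological foliations and removable
zero exponents}, Invent. Math. \textbf{139} (2000), 495--508.

\bibitem{Z} P. Zhang, \emph{Partially hyperbolic sets with positive measure and
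ACIP for partially hyperbolic systems}, Discrete Contin. Dyn. Syst. \textbf{32}
(2012), 1435--1447.

\end{thebibliography}
\end{document}
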